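\documentclass{amsproc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ca}[1]{\mathcal{#1}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\op}[1]{{#1}^{\textnormal{op}}}
\newcommand{\iop}[1]{{#1}^{\circ}}
\newcommand{\PSh}[1]{\widehat{#1}}
\newcommand{\Mod}{\textnormal{Mod}}
\newcommand{\Att}{\textnormal{Att}}
\newcommand{\Cat}{\textnormal{Cat}}
\newcommand{\CAT}{\textnormal{CAT}}
\newcommand{\Set}{\textnormal{Set}}
\newcommand{\SET}{\textnormal{SET}}
\newcommand{\Sp}{\textnormal{Sp}}
\newcommand{\res}{\textnormal{res}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\iso}{\cong}

\begin{document}

\title{Colimits from cogenerators in a 2-topos}
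\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An elementary condition on the classifying object $\Omega$ of a 2-topos is shown to make every presheaf object of the associated yoneda structure cocomplete. The condition asks for small homs, equalisers and a regular cogenerator. A subobject classifier provides such a cogenerator, so one obtains a 2-dimensional form of the theorem of Mikkelsen and Par\'e. The known globular examples are recovered along with others, and counterexamples show that neither the equalisers nor the cogenerator can be omitted.
\end{abstract}

\maketitle

\section{Introduction}

The first axioms for an elementary topos included the existence of finite colimits. Mikkelsen \cite{Mik76} and Par\'e \cite{Par74} then found that this axiom follows from the others. This paper is about the same phenomenon one dimension higher.

A \emph{2-topos} in the sense of Weber \cite{Web}, whose definition builds on the cosmoi of Street \cite{Str74, Str80}, is a finitely complete cartesian closed 2-category $\K$ with a duality involution $\iop{(-)}$ and a classifying discrete opfibration $\tau:\Omega_\bullet\to\Omega$. The model is $\CAT$ with $\Omega=\Set$. Every 2-topos carries a yoneda structure \cite{SW78} with presheaf objects $\PSh A=[\iop A,\Omega]$, and so one can speak of its admissible (that is, locally small), small and cocomplete objects. One says that presheaves are cocomplete when $\PSh A$ is cocomplete for each small $A$. The description of $\PSh A$ as a free cocompletion depends on this property, and the property can fail \cite[6.4]{Web}. Weber establishes it for certain 2-toposes of presheaves of categories. His tool is a theorem \cite[7.3]{Web} which transports cocomplete objects along a right 2-adjoint, under hypotheses of density and size. The colimits so obtained come ultimately from those of $\Set$.

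There remained the question of what it is about a 2-topos itself that makes its presheaves cocomplete. Koudenburg pointed out this lack of conditions \cite[\S5.4]{Kou15}, and characterised the existence of colimits in a presheaf object by the existence of certain composites of profunctors \cite{Kou24}. Arkor and McDermott \cite{AM26} relate presheaf objects to free cocompletions in a virtual equipment, and they too observe that cocompleteness is an assumption of Weber's general theory. In another direction Helfer \cite{Hel24, Hel26} has proposed further axioms for a 2-topos, under which $\K(Y,\Omega)$ is an elementary topos for each groupoidal object $Y$. This gives finite colimits in those hom-categories. Colimits of arbitrary small shape, varying over an arbitrary object, are a different matter: example(\ref{ex:chain}) is a 2-topos in which $\Omega$ is admissible and has finite limits and finite colimits, but is not cocomplete.

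Our main result, theorem(\ref{thm:psh}), derives the colimits from the structure of $\Omega$. \emph{Suppose that $\Omega$ is admissible and has equalisers. Suppose also that there is a map $d:D\to\Omega$, with $[D,\Omega]$ admissible, such that the unit of the codensity monad of $d$ is a regular monomorphism. Then $\PSh A$ is cocomplete for every object $A$, small or not.} No colimits are assumed to exist anywhere, and no second 2-topos or dense sub-2-category is involved. For $d$ one may take a subobject classifier, or the identity when $[\Omega,\Omega]$ is admissible. The result follows from theorem(\ref{thm:main}), which holds for any object $X$ in place of $\Omega$. That theorem also settles exactly which colimits of unrestricted size exist in $X$: those whose cocones into $d$ have small fibres.

The criterion covers all the 2-toposes whose presheaves are shown to be cocomplete in \cite[\S7]{Web}. It is a sufficient condition, and we do not claim that it is necessary. Nor does it replace \cite[7.3]{Web} as a means of transporting cocomplete objects other than presheaves.

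The idea of making colimits out of limits and a cogenerator is Freyd's \cite{Fre64}. It was carried over to indexed categories by Par\'e and Schumacher \cite{PS78}, and the use of double dualisation is that of \cite{Par74}. Our 1-categorical lemma(\ref{lem:rep}) belongs with the adjoint triangle theorems of Dubuc \cite{Dub68} and Butler \cite[\S3.7]{BW85}. The work lies in bringing these ideas to bear in an arbitrary 2-topos. There $\K(Y,\Omega)$ need not be a topos. Smallness of $C$ means only that $C$ and $\PSh C$ are admissible, and the theorem of Freyd and Street \cite{FS95} is not available, so a colimit cannot be broken up into coproducts and coequalisers. Moreover the duality involution is subject to no coherence axioms.

Section(\ref{sec:pre}) collects background and extracts what we need from the duality involution. Section(\ref{sec:cocones}) shows that cocones of small shape have small fibres, even when the diagram depends on a parameter. Regular cogenerators are discussed in section(\ref{sec:cogen}), and the main results are proved in section(\ref{sec:main}). Section(\ref{sec:ex}) contains examples and counterexamples. In section(\ref{sec:cc}) we deduce that $\Omega$ is cartesian closed.

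Our notation is mostly that of \cite{Web}, and numbered references to that paper are to the preprint of June 2006. In particular $\Set$ is the category of small sets, $\SET$ is a larger category of sets, $\CAT=\Cat(\SET)$, and $f/g$ is the lax pullback of $f$ and $g$. Any map into a terminal object is written $!$.

\section{2-categorical preliminaries}\label{sec:pre}

Throughout, $(\K,\iop{(-)},\tau)$ is a 2-topos.

\subsection{Modules and attributes}
We call a 2-sided discrete fibration from $A$ to $B$ a \emph{module}, and write $\Mod(A,B)$ for the category of these and maps of spans. Thus $\Mod(1,B)$ is the category of discrete opfibrations over $B$. The pullback of $N\in\Mod(A,B)$ along $a\times b:A'\times B'\to A\times B$ is its \emph{restriction} $N(a,b)$. A lax pullback $f/g$ is a module, and $(f/g)(a,b)\iso fa/gb$. Maps from a span $(l,S,r)$ to $f/g$ correspond to 2-cells $fl\Rightarrow gr$. A 2-cell $\alpha:f\Rightarrow f'$ induces a map $\alpha^*:f'/g\to f/g$.

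For $x:B\to\Omega$ let $E_x\to B$ be the pullback of $\tau$ along $x$. That $\tau$ is classifying means that $x\mapsto E_x$ is a fully faithful functor $\K(B,\Omega)\to\Mod(1,B)$. The discrete opfibrations in its essential image will be called \emph{classified}.

The duality involution is a self-inverse 2-functor $\iop{(-)}:\K^{\textnormal{co}}\to\K$ together with pseudo natural equivalences $\Mod(A\times B,C)\simeq\Mod(A,\iop B\times C)$. We use only the special case
\[ \Phi:\Mod(A,B)\simeq\Mod(1,\iop A\times B). \]
A module $N$ is an \emph{attribute} when $\Phi N$ is classified. Attributes form a full subcategory $\Att(A,B)$ of $\Mod(A,B)$ and are stable under restriction. From $\Phi$ and cartesian closedness one obtains fully faithful functors
\[ G:\K(B,\PSh A)\to\Mod(A,B), \]
whose essential image is $\Att(A,B)$. They are pseudo natural with respect to both 1-cells and 2-cells \cite[\S5]{Web}.

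A map $f:A\to B$ is \emph{admissible} when $f/B$ is an attribute, and then $B(f,1):B\to\PSh A$ is defined by $G(B(f,1))\iso f/B$. An object $X$ is \emph{admissible} when $1_X$ is, and $C$ is \emph{small} when $C$ and $\PSh C$ are admissible. If $X$ is admissible then every lax pullback of two maps into $X$ is an attribute, being a restriction of $X/X$.

\subsection{Consequences of the duality involution}
Nothing in the definition says how $\Phi$ is related to the effect of $\iop{(-)}$ on modules. For discrete opfibrations the relation is forced.

\begin{lemma}\label{lem:rigid}
Let $\theta_B:\Mod(1,B)\to\Mod(1,B)$, for $B\in\K$, be equivalences which are pseudo natural with respect to pulling back. Then $\theta_BE\iso E$ for all $E$.
\end{lemma}
\begin{proof}
For $b:Y\to B$, maps $Y\to E$ over $B$ correspond to maps from the terminal object of $\Mod(1,Y)$ to $b^*E$. Now $\theta_Y$ is fully faithful and preserves the terminal object, and $\theta_Y(b^*E)\iso b^*\theta_BE$. So these maps are in bijection with maps $Y\to\theta_BE$ over $B$. By pseudo naturality the bijection is natural in $b$, as an object of the underlying category of $\K/B$. The result follows by the yoneda lemma.
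\end{proof}

\begin{corollary}\label{cor:rigid}
Let $E$ be a discrete opfibration over $B$. Then $\Phi E\iso E$, and the following statements are equivalent:
\begin{enumerate}
\item $E$ is classified.
\item $E$ is an attribute from $1$ to $B$.
\item $\iop E$ is an attribute from $\iop B$ to $1$.
\end{enumerate}
\end{corollary}
\begin{proof}
Being an isomorphism $\K^{\textnormal{co}}\to\K$, the involution preserves products and pullbacks, and gives isomorphisms $\Mod(1,B)\iso\Mod(\iop B,1)$. Apply lemma(\ref{lem:rigid}) to $E\mapsto\Phi E$ and to $E\mapsto\Phi(\iop E)$.
\end{proof}

We also need to move one variable of a module from left to right. Define $\Psi$ to be the composite equivalence
\[ \Mod(W\times A,B)\simeq\Mod(1,\iop A\times\iop W\times B)\simeq\Mod(A,\iop W\times B) \]
made from $\Phi$, a permutation of factors, and the pseudo inverse of $\Phi$. By construction $N$ is an attribute iff $\Psi N$ is, and there are pseudo naturality isomorphisms
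\begin{equation}\label{eq:psi}
\Psi(N(w\times a,1))\iso(\Psi N)(a,\iop w\times 1).
\end{equation}

\subsection{Colimits}
Given $i:M\to\PSh C$ and an admissible map $f:C\to A$, a \emph{colimit} of $f$ weighted by $i$ is an admissible map $k:M\to A$ exhibited as an absolute left lifting of $i$ through $A(f,1)$. The object $A$ is \emph{cocomplete} when such colimits exist whenever $C$ is small and $M$ is admissible \cite[3.8]{Web}.

Whenever a weight $i:M\to\PSh C$ is under discussion we write
\[ C\xleftarrow{\ p\ }J\xrightarrow{\ q\ }M \]
for the attribute $G(i)$, and $(p_m,J_m,q_m)$ for $J(1,m)$, where $m:Y\to M$. For any $f:C\to A$, a 2-cell $\kappa:fp\Rightarrow kq$ restricts along $J_m\to J$ to a 2-cell $\kappa_m:fp_m\Rightarrow kmq_m$. We call $\kappa$ a \emph{colimit cocone} with vertex $k$ when, for all $m$, $\kappa_m$ exhibits $km$ as a left extension of $fp_m$ along $q_m$. The next lemma is essentially \cite[3.13]{Web}, without its size hypotheses.

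\begin{lemma}\label{lem:colim}
Let $i:M\to\PSh C$ and let $f:C\to A$ be admissible. Then $k:M\to A$ is an absolute left lifting of $i$ through $A(f,1)$ iff it is the vertex of a colimit cocone. In this case $k/A\iso i/A(f,1)$, and so $k$ is admissible if $\PSh C$ is.
\end{lemma}
\begin{proof}
Let $m:Y\to M$ and $x:Y\to A$. Applying $G$ gives a bijection between 2-cells $im\Rightarrow A(f,1)x$ and maps of modules $J_m\to f/x$, and the latter correspond to 2-cells $fp_m\Rightarrow xq_m$. By the pseudo naturality of $G$, these bijections are natural in $x\in\K(Y,A)$ and commute with restriction along maps into $Y$. So if $\lambda:i\Rightarrow A(f,1)k$ corresponds to $\kappa$, then $\lambda m$ is a left lifting iff $\kappa_m$ is a left extension. When $\lambda$ is an absolute left lifting, pasting with it is a bijection between 2-cells $km\Rightarrow x$ and 2-cells $im\Rightarrow A(f,1)x$. This says that $k/A\iso i/A(f,1)$.
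\end{proof}

\section{Cocones with parameters}\label{sec:cocones}

A diagram in $[W,X]$ is a diagram in $X$ which depends on a parameter in $W$. In this section we show that the cocones under such a diagram form an attribute as soon as its shape is small. No condition is imposed on $W$.

\begin{definition}
Let $q:J\to V$ and $H\in\Mod(J,D)$. A \emph{pushforward} of $H$ along $q$ is a module $Q\in\Mod(V,D)$ with a map $\varepsilon:Q(q,1)\to H$, such that for all $U\in\Mod(V,D)$ the function
\[ \Mod(V,D)(U,Q)\to\Mod(J,D)(U(q,1),H),\qquad \varphi\mapsto\varepsilon\circ\varphi(q,1) \]
is a bijection.
\end{definition}

In $\CAT$, with $q$ an opfibration and $H=f/d$, an element of $Q$ over $(v,\delta)$ is a cocone from the restriction of $f$ to the fibre over $v$, with vertex $d\delta$.

\begin{lemma}\label{lem:push}
Let $i:M\to\PSh C$ and $h:B\to\PSh C$, and put $H=G(h)$ and $Q=i/h$. There is a map $\varepsilon:Q(q,1)\to H(p,1)$ such that, for all $m:Y\to M$ and $b:B'\to B$, its restriction
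\[ Q(m,b)(q_m,1)\to H(p_m,b) \]
exhibits $Q(m,b)$ as a pushforward along $q_m$.
\end{lemma}
\begin{proof}
Let $(l,S,r)$ be any span from $M$ to $B$. Maps of spans $S\to Q$ correspond to 2-cells $il\Rightarrow hr$. By $G$ these correspond to maps $J(1,l)\to H(1,r)$ in $\Mod(C,S)$, which are the same as maps $J\times_MS\to H$ of spans from $C$ to $B$. These bijections are natural in $S$. So their composite is $\varphi\mapsto\varepsilon\circ(J\times_M\varphi)$, where $\varepsilon:J\times_MQ\to H$ corresponds to $1_Q$. We may regard $\varepsilon$ as a map $Q(q,1)\to H(p,1)$.

Now given a module $(l,U,r)$ from $Y$ to $B'$, take $S=(ml,U,br)$. Maps of spans $S\to Q$ are maps of modules $U\to Q(m,b)$. Since $J\times_MS\iso J_m\times_YU$, maps of spans $J\times_MS\to H$ are maps of modules $U(q_m,1)\to H(p_m,b)$. The bijection above is therefore the one required.
\end{proof}

\begin{proposition}\label{prop:param}
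Let $i:M\to\PSh C$ with $\PSh C$ admissible, and let $H$ be an attribute from $W\times C$ to $D$. There is an attribute $Q$ from $W\times M$ to $D$, and a map $\varepsilon:Q(1\times q,1)\to H(1\times p,1)$, such that for all $w:W'\to W$ and $m:Y\to M$ the restriction
\[ Q(w\times m,1)(1\times q_m,1)\to H(w\times p_m,1) \]
of $\varepsilon$ exhibits $Q(w\times m,1)$ as a pushforward along $1\times q_m:W'\times J_m\to W'\times Y$.
\end{proposition}
\begin{proof}
Since $\Psi H$ is an attribute from $C$ to $\iop W\times D$, it is isomorphic to $G(h)$ for some $h:\iop W\times D\to\PSh C$. Since $\PSh C$ is admissible, $i/h$ is an attribute. Choose $Q$ with $\Psi Q\iso i/h$, so that $Q$ is an attribute too. Using (\ref{eq:psi}), define $\varepsilon$ by asking that $\Psi\varepsilon$ be the map of lemma(\ref{lem:push}).

By (\ref{eq:psi}) again, the equivalences $\Psi$ identify restriction along $1\times q_m$ with restriction along $q_m$. They identify the map displayed above with the map displayed in lemma(\ref{lem:push}), for $m$ and $b=\iop w\times1$. The latter has the universal property of a pushforward, and hence so does the former.
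\end{proof}

\section{Regular cogenerators}\label{sec:cogen}

\begin{definition}\label{def:lim}
Let $d:D\to X$ and $U\in\Mod(V,D)$. A \emph{limit} of $d$ weighted by $U$ is a map $\{U,d\}:V\to X$ together with a map of modules $\pi:U\to\{U,d\}/d$, such that for all $v:Y\to V$ and $x:Y\to X$ the function
\[ \K(Y,X)(x,\{U,d\}v)\to\Mod(Y,D)(U(v,1),x/d),\qquad\alpha\mapsto\alpha^*\circ\pi(v,1) \]
is a bijection. We say that $X$ \emph{has limits of $d$} when these exist for all $V$ and all attributes $U$ from $V$ to $D$.
\end{definition}

Note that limits are stable by definition: $\{U,d\}v$ is a limit weighted by $U(v,1)$. In $\Omega$ the limits that we need come for free.

\begin{proposition}\label{prop:lim}
If $[D,\Omega]$ is admissible then $\Omega$ has limits of every $d:D\to\Omega$.
\end{proposition}
\begin{proof}
Let $U$ be an attribute from $V$ to $D$. Let $g:\iop V\to[D,\Omega]$ be the transpose of a map classifying $\Phi U$, and let $e:1\to[D,\Omega]$ be the transpose of $d$. The module $g/e$ from $\iop V$ to $1$ is an attribute. So by corollary(\ref{cor:rigid}) the discrete opfibration $\iop{(g/e)}$ over $V$ is isomorphic to $E_k$ for some $k:V\to\Omega$.

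For any $z:Z\to V$ there are bijections between
\begin{enumerate}
\item maps $Z\to E_k$ over $V$;
\item maps $\iop Z\to g/e$ over $\iop V$;
\item 2-cells $g\iop z\Rightarrow e!$ in $\K(\iop Z,[D,\Omega])$;
\item maps $U(z,1)\to E_d(!,1)$ in $\Mod(Z,D)$;
\item maps $Z\times_VU\to E_d$ over $D$.
\end{enumerate}
To pass from (3) to (4), note that the transposes of $g\iop z$ and $e!$ classify $\Phi(U(z,1))$ and $\Phi(E_d(!,1))$, the second because $\Phi E_d\iso E_d$. All these bijections are natural in $z$, by the pseudo naturality of $\Phi$.

Now let $v:Y\to V$ and $x:Y\to\Omega$. Since $\tau$ is classifying, 2-cells $x\Rightarrow kv$ correspond to maps $E_x\to E_k$ over $V$, and so to maps $E_x\times_VU\to E_d$ over $D$. Write $l$ and $r$ for the legs of $U(v,1)$. These last maps are the maps $E_{xl}\to E_{dr}$ over $U(v,1)$. They therefore correspond to 2-cells $xl\Rightarrow dr$, that is, to maps $U(v,1)\to x/d$. The composite bijection is natural in $x$ and commutes with restriction along maps into $Y$. So it has the form required in definition(\ref{def:lim}), with $\pi$ the image of $1_k$.
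\end{proof}

Suppose that $X$ is admissible and has limits of $d:D\to X$. For each $V$ we then have an adjunction $L\dashv R$, where
\begin{equation}\label{eq:adj}
L:\K(V,X)\to\op{\Att(V,D)},\qquad Lx=x/d,\qquad RU=\{U,d\}.
\end{equation}
Put $T=\{X/d,d\}:X\to X$, and let $\eta:1_X\Rightarrow T$ correspond to the identity of $X/d$. Thus $T$ is the codensity monad of $d$. By the stability of limits, $RLx\iso Tx$ for each $x:V\to X$, and the unit of (\ref{eq:adj}) at $x$ is $\eta x$.

\begin{definition}
Let $X$ be admissible. A map $d:D\to X$ is a \emph{regular cogenerator} when $X$ has limits of $d$, and $\eta$ is a regular monomorphism in $\K(X,X)$. An object $X$ \emph{has equalisers} when each $\K(V,X)$ has equalisers, and these are preserved by precomposition with every map into $V$.
\end{definition}

When $X$ has equalisers and $d$ is a regular cogenerator, every component $\eta x$ of the unit of (\ref{eq:adj}) is a regular monomorphism.

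\begin{example}\label{ex:id}
Suppose that $\Omega$ and $[\Omega,\Omega]$ are admissible. By proposition(\ref{prop:lim}), $\Omega$ has limits of $1_\Omega$. By the yoneda lemma for modules \cite[2.13]{Web}, maps $v/\Omega\to x/\Omega$ correspond to 2-cells $x\Rightarrow v$. So $\eta$ is invertible and $1_\Omega$ is a regular cogenerator.
\end{example}

The other basic example is a subobject classifier. To treat it we recall a standard fact.

\begin{lemma}\label{lem:reg}
Let $T$ be an endofunctor of a category, and $\eta:1\to T$ a natural transformation whose components are monomorphisms. If $\eta_x$ is a regular monomorphism then it is the equaliser of $T\eta_x$ and $\eta_{Tx}$.
\end{lemma}
\begin{proof}
It equalises them by naturality. Suppose that $\eta_x$ is the equaliser of $u_1,u_2:Tx\to x'$, and that $T(\eta_x)w=\eta_{Tx}w$. Then $\eta_{x'}u_jw=T(u_j)\eta_{Tx}w=T(u_j\eta_x)w$, which does not depend on $j$. So $u_1w=u_2w$, and $w$ factors uniquely through $\eta_x$.
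\end{proof}

In $\CAT$, a constant functor at a two-element set classifies the subobjects in $[Y,\Set]$ when $Y$ is a groupoid, but not for general $Y$. So the universal property of a subobject classifier should be imposed only at suitable test objects. The use of groupoidal objects for this purpose is taken from \cite{Hel24}.

\begin{definition}\label{def:sub}
A class $\ca G$ of objects of $\K$ is \emph{sufficient} when a map $g:E\to E'$ of discrete opfibrations over the same object is invertible as soon as $\K(Y,g)$ is bijective on objects for all $Y\in\ca G$.

A \emph{weak subobject classifier} for $\Omega$ consists of maps $P:1\to\Omega$ and $t:1\to E_P$ with the following property, for some sufficient class $\ca G$. For each $Y\in\ca G$, every map $Z'\to Z$ of classified discrete opfibrations over $Y$ which is a monomorphism in $\K$ is a pullback of $t$ along some map $Z\to E_P$.
\end{definition}

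\begin{proposition}\label{prop:sub}
Suppose that $1$ is small and $\Omega$ has equalisers. If $(P,t)$ is a weak subobject classifier then $P$ is a regular cogenerator.
\end{proposition}
\begin{proof}
Since $\Omega\iso\PSh 1\iso[1,\Omega]$ is admissible, it has limits of $P$ by proposition(\ref{prop:lim}). We identify $\K(Y,\Omega)$ with the category of classified discrete opfibrations over $Y$, and write $\eta_Z:Z\to TZ$ for the unit at $Z$. Since $1$ is admissible, the terminal discrete opfibration over $Y$ is classified, and the terminal module $\top$ from $Y$ to $1$ is an attribute. Directly from definition(\ref{def:lim}), $R\top$ is $P!$, which classifies $Y\times E_P$. So by the universal property of the unit, every map $Z\to E_P$ factors through $\eta_Z$.

We show first that $\eta_Z$ is a monomorphism in $\K$, for $Z$ classified over any $B$. Let $Y\in\ca G$, and let $z,z':Y\to Z$ satisfy $\eta_Zz=\eta_Zz'$. They lie over the same map $Y\to B$. Pulling back along it, we may suppose that $B=Y$ and that $z$ and $z'$ are sections. Then $z$ is a monomorphism between classified discrete opfibrations, and so is the pullback of $t$ along some $\chi:Z\to E_P$. As $\chi$ factors through $\eta_Z$ we have $\chi z'=\chi z=t!$. So $z'$ factors through $z$, and since both are sections they are equal. Because $\ca G$ is sufficient, it follows that the diagonal $Z\to Z\times_{TZ}Z$ is invertible, as required.

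Next let $Z$ be classified over $Y\in\ca G$. By what we have just shown, $\eta_Z$ is the pullback of $t$ along some $\chi:TZ\to E_P$. So it is the equaliser of the two maps $TZ\to Y\times E_P$ given by $\chi$ and $t!$. By lemma(\ref{lem:reg}) it is the equaliser in $\K(Y,\Omega)$ of $T\eta_Z$ and $\eta_{TZ}$.

Finally let $\gamma:1_\Omega\Rightarrow e$ be the comparison from $1_\Omega$ to the equaliser $e$ of $T\eta$ and $\eta T$ in $\K(\Omega,\Omega)$. Precomposition preserves this equaliser, so $\gamma b$ is invertible for all $b:Y\to\Omega$ with $Y\in\ca G$. Hence the corresponding map $\Omega_\bullet\to E_e$ is bijective on maps out of each $Y\in\ca G$. It is therefore invertible, and $\eta$ is a regular monomorphism.
\end{proof}

\begin{example}\label{ex:internal-topos}
An object $Y$ is \emph{groupoidal} when every $\K(X,Y)$ is a groupoid. Suppose that the groupoidal objects are dense in $\K$, so that they jointly detect equivalences. Then they form a sufficient class. Indeed a functor between discrete opfibrations over the same category, commuting with the projections, is an isomorphism if it is either bijective on objects or an equivalence.

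Suppose also that $1$ is small, and that the categories $\K(Y,\Omega)$ have finite limits preserved by precomposition. Suppose finally that for groupoidal $Y$ they have subobject classifiers, preserved by precomposition with $Y\to1$. This is the kind of structure that Helfer derives from his axioms \cite{Hel24}. Let $y:1\to\Omega$ classify the terminal discrete opfibration. Lifts of $v:Y'\to Y$ to $E_x$ correspond to 2-cells $y!\Rightarrow xv$, and so $x\mapsto E_x$ preserves finite limits. The subobject classifier of $\K(1,\Omega)$ is therefore a weak subobject classifier for $\Omega$, and hence a regular cogenerator.
\end{example}

\section{Cocomplete presheaves}\label{sec:main}

We begin with a lemma about ordinary categories, which will be applied to the adjunctions (\ref{eq:adj}).

\begin{lemma}\label{lem:rep}
Let $\ca X$ be a category with equalisers, and let $L:\ca X\to\ca Y$ have a right adjoint $R$. Suppose that the components of the unit $\eta$ are regular monomorphisms. If $F$ is a set-valued functor on $\ca X$ which preserves equalisers, and $FR$ is representable, then $F$ is representable.
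\end{lemma}
\begin{proof}
Write $T=RL$, and $h\cdot g$ for $F(h)(g)$. By lemma(\ref{lem:reg}) each $\eta_x$ is the equaliser of $T\eta_x$ and $\eta_{Tx}$. In particular $F\eta_x$ is injective.

Let $Q\in\ca Y$ and $u\in FRQ$ represent $FR$, and put $r=RQ$. For $g\in Fx$ there is a unique $\gamma_g:Q\to Lx$ with $R\gamma_g\cdot u=\eta_x\cdot g$. Put $\varphi_g=R\gamma_g:r\to Tx$. For $h:x\to x'$, uniqueness gives $\gamma_{h\cdot g}=L(h)\gamma_g$. Thus
\[ \varphi_g\cdot u=\eta_x\cdot g\qquad\textnormal{and}\qquad\varphi_{h\cdot g}=T(h)\varphi_g. \]
Let $n:s\to r$ be the equaliser of $\varphi_u,\eta_r:r\to Tr$. Since $\varphi_u\cdot u=\eta_r\cdot u$ and $F$ preserves equalisers, $u=n\cdot\sigma$ for some $\sigma\in Fs$. We show that $(s,\sigma)$ represents $F$.

For $g\in Fx$ we have
\[ T(\eta_x)\varphi_g=\varphi_{\eta_x\cdot g}=\varphi_{\varphi_g\cdot u}=T(\varphi_g)\varphi_u
\qquad\textnormal{and}\qquad \eta_{Tx}\varphi_g=T(\varphi_g)\eta_r. \]
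These two maps agree after precomposition with $n$. So there is a unique $\overline g:s\to x$ with $\eta_x\overline g=\varphi_gn$. Then $\eta_x\cdot(\overline g\cdot\sigma)=\varphi_g\cdot u=\eta_x\cdot g$, whence $\overline g\cdot\sigma=g$.

For $h:x\to x'$ we have $\eta_{x'}\overline{h\cdot g}=T(h)\varphi_gn=\eta_{x'}h\overline g$, so that $\overline{h\cdot g}=h\overline g$. Also $\eta_r\overline u=\varphi_un=\eta_rn$, so that $\overline u=n$. Therefore $n=\overline{n\cdot\sigma}=n\overline\sigma$, and $\overline\sigma=1_s$. It follows that $\overline{h\cdot\sigma}=h$ for all $h:s\to x$. Thus $g\mapsto\overline g$ is inverse to $h\mapsto h\cdot\sigma$.
\end{proof}

Let $d:D\to X$, $f:J\to X$ and $q:J\to V$, and suppose that $f/d$ has a pushforward $(Q,\varepsilon)$ along $q$. A 2-cell $\kappa:f\Rightarrow kq$ induces $\kappa^*:(k/d)(q,1)\to f/d$. We call the corresponding map $\widetilde\kappa:k/d\to Q$ the \emph{comparison map} of $\kappa$. The second assertion of the next result is what will make our left extensions stable under restriction.

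\begin{proposition}\label{prop:ext}
In this situation suppose that $X$ is admissible and has equalisers, that $d$ is a regular cogenerator, and that $Q$ is an attribute. Then $f$ has a left extension along $q$. Moreover a 2-cell $\kappa:f\Rightarrow kq$ is a left extension iff $\widetilde\kappa$ is invertible.
\end{proposition}
\begin{proof}
For $x\in\K(V,X)$ let $Fx$ be the set of 2-cells $f\Rightarrow xq$. A left extension of $f$ along $q$ is a representation of $F$. The functor $F$ preserves equalisers because precomposition with $q$ does. By the universal properties of the limit and of the pushforward,
\[ FRU\iso\Mod(J,D)(U(q,1),f/d)\iso\Att(V,D)(U,Q) \]
naturally in the attribute $U$. So $FR$ is representable, and lemma(\ref{lem:rep}) applied to (\ref{eq:adj}) shows that $F$ is representable.

Now let $\kappa:f\Rightarrow kq$, and consider the functions
\[ c_x:\K(V,X)(k,x)\to Fx,\qquad\alpha\mapsto(\alpha q)\kappa. \]
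A 2-cell $\alpha:k\Rightarrow RU$ corresponds to the map $\varphi=\alpha^*\pi:U\to k/d$. The 2-cell $(\alpha q)\kappa$ then corresponds to $\kappa^*\circ\varphi(q,1)$, and so to $\widetilde\kappa\varphi:U\to Q$. Thus $c_{RU}$ is identified with composition with $\widetilde\kappa$. Since $k/d$ and $Q$ are attributes, $\widetilde\kappa$ is invertible iff every $c_{RU}$ is a bijection. By lemma(\ref{lem:reg}) every $x$ is an equaliser of two maps between objects of the form $RU$. Both the domain and the codomain of $c$ preserve equalisers. So every $c_{RU}$ is a bijection iff every $c_x$ is, that is, iff $\kappa$ is a left extension.
\end{proof}

\begin{theorem}\label{thm:main}
Let $X$ be an admissible object of a 2-topos, which has equalisers and a regular cogenerator $d:D\to X$. Let $i:M\to\PSh C$, where $M$ and $C$ are any objects.
\begin{enumerate}
\item A map $f:C\to X$ has a colimit weighted by $i$ iff the module $i/(X(f,1)d)$ is an attribute.\label{main1}
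\item If $\PSh C$ is admissible then, for every object $W$, every $f:C\to[W,X]$ has a colimit cocone with weight $i$. It is preserved by $[w,X]$ for every $w:W'\to W$.\label{main2}
\item $[W,X]$ is cocomplete for every object $W$.\label{main3}
\end{enumerate}
\end{theorem}
\begin{proof}
(\ref{main1}): Put $h=X(f,1)d$, so that $G(h)\iso f/d$. If the colimit $k$ exists then $i/h\iso k/d$ by lemma(\ref{lem:colim}), and $k/d$ is an attribute.

Conversely suppose that $Q=i/h$ is an attribute. By lemma(\ref{lem:push}), $Q(m,1)$ is a pushforward of $fp_m/d$ along $q_m$ for each $m:Y\to M$. Proposition(\ref{prop:ext}), in the case $m=1_M$, provides a left extension $\kappa:fp\Rightarrow kq$, and $\widetilde\kappa$ is invertible. For general $m$ the comparison map of $\kappa_m$ is $\widetilde\kappa(m,1)$, because the pushforward structure on $Q(m,1)$ is the restriction of that on $Q$. It is invertible, so $\kappa_m$ is a left extension by proposition(\ref{prop:ext}). Thus $\kappa$ is a colimit cocone. Since $X$ is admissible so is $k$, and by lemma(\ref{lem:colim}) it is the required colimit.

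(\ref{main2}): Let $f':W\times C\to X$ be the transpose of $f$. Apply proposition(\ref{prop:param}) to the attribute $H=f'/d$. We obtain an attribute $Q$ which is a pushforward of $f'(1\times p)/d$ along $1\times q$. By proposition(\ref{prop:ext}) there is a left extension
\[ \kappa':f'(1\times p)\Rightarrow k'(1\times q),\qquad k':W\times M\to X, \]
and its comparison map $k'/d\to Q$ is invertible. For $w:W'\to W$ and $m:Y\to M$, restrict $\kappa'$ to a 2-cell
\begin{equation}\label{eq:restr}
f'(w\times p_m)\Rightarrow k'(w\times m)(1\times q_m).
\end{equation}
By proposition(\ref{prop:param}) the attribute $Q(w\times m,1)$ is a pushforward of $f'(w\times p_m)/d$ along $1\times q_m$. The comparison map of (\ref{eq:restr}) is the restriction of that of $\kappa'$, and so is invertible. By proposition(\ref{prop:ext}), (\ref{eq:restr}) is a left extension along $1\times q_m$.

Let $\kappa:fp\Rightarrow kq$ be the transpose of $\kappa'$. The isomorphisms $\K(W'\times-,X)\iso\K(-,[W',X])$ are 2-natural, and they send (\ref{eq:restr}) to $[w,X]\kappa_m$. So this is a left extension along $q_m$ for every $m$. Hence $[w,X]\kappa$ is a colimit cocone for every $w$, and in particular $\kappa$ is one.

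(\ref{main3}): This follows from (\ref{main2}) and lemma(\ref{lem:colim}).
\end{proof}

\begin{theorem}\label{thm:psh}
Let $\K$ be a 2-topos in which $\Omega$ is admissible and has equalisers. Suppose that there is a map $d:D\to\Omega$, with $[D,\Omega]$ admissible, such that the unit of the codensity monad of $d$ is a regular monomorphism. Then $\PSh A$ is cocomplete for every object $A$. Such a map $d$ exists in each of the following cases:
\begin{enumerate}
\item $1$ is admissible and $\Omega$ has a weak subobject classifier.\label{case1}
\item $[\Omega,\Omega]$ is admissible.\label{case2}
\end{enumerate}
\end{theorem}
\begin{proof}
By proposition(\ref{prop:lim}) the codensity monad exists and $d$ is a regular cogenerator. Apply theorem(\ref{thm:main}) with $X=\Omega$ and $W=\iop A$. The two cases are proposition(\ref{prop:sub}) and example(\ref{ex:id}).
\end{proof}

Thus in the situation of example(\ref{ex:internal-topos}) the cocompleteness of presheaves does not have to be added as an axiom. More generally, the results of \cite{Web} which assume it are available under the hypotheses of theorem(\ref{thm:psh}). For instance $\PSh C$ is the free cocompletion of each small $C$ \cite[3.17]{Web}. The following consequence uses colimits in $\PSh B$ for $B$ not necessarily small.

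\begin{corollary}
Under the hypotheses of theorem(\ref{thm:psh}), let $g:A\to B$ with $A$ small and $B$ admissible. Then $\res_g=\PSh B(y_Bg,1):\PSh B\to\PSh A$ has a left adjoint.
\end{corollary}
\begin{proof}
The colimit of $y_Bg$ weighted by $1_{\PSh A}$ is an absolute left lifting of the identity through $\res_g$.
\end{proof}

\section{Examples}\label{sec:ex}

Let $\ca E$ be a finitely complete cartesian closed category, give $\Cat(\ca E)$ its usual duality involution \cite[2.16]{Web}, and let $\tau$ be a classifying discrete opfibration in $\Cat(\ca E)$. Write $\ca S$ for the class of pullbacks of the object part $\tau_0$ of $\tau$. Write $\ca S_I$ for the full subcategory of $\ca E/I$ on the maps in $\ca S$.

\begin{proposition}\label{prop:cat}
A module $N$ from $A$ to $B$ is an attribute iff $N_0\to A_0\times B_0$ is in $\ca S$. Suppose that each $\ca S_I$ contains the terminal object, and is closed under equalisers and exponentials in $\ca E/I$. Then $1$ is small and $\Omega$ has equalisers. Every $\PSh A$ is cocomplete if in addition one of the following holds:
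\begin{enumerate}
\item There is $t:1\to P$ in $\ca E$, with $P\to1$ in $\ca S$, such that each monomorphism of $\ca E/I$ between objects of $\ca S_I$ is a pullback of $t$.\label{cat1}
\item $\ca E$ is locally cartesian closed, and $\ca S$ is closed under dependent products along all maps of $\ca E$.\label{cat2}
\end{enumerate}
\end{proposition}
\begin{proof}
Regard $I\in\ca E$ as a discrete internal category, so that $\Mod(1,I)\simeq\ca E/I$. Since $\tau$ is classifying, maps $I\to\Omega_1$ over $(z,z'):I\to\Omega_0\times\Omega_0$ correspond to maps $z^*\tau_0\to z'^*\tau_0$ over $I$, compatibly with identities and composition. Let $E\to B$ be a discrete opfibration with $E_0\iso z^*\tau_0$. The action of $B$ on $E_0$ then corresponds to a map $B_1\to\Omega_1$, and the axioms for an action make this, together with $z$, a functor classifying $E$. So $E$ is classified iff $E_0\to B_0$ is in $\ca S$. Since $\Phi$ does not change the object of objects of a module, the first assertion follows.

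The same correspondence shows that $\Omega_1\to\Omega_0\times\Omega_0$ is an exponential of the two pullbacks of $\tau_0$. So under our hypotheses $1$ and $\Omega$ are admissible. Equalisers of discrete opfibrations are formed on objects and are stable under pullback, so $\Omega$ has equalisers.

A map of discrete opfibrations is invertible when its object part is, so the discrete internal categories form a sufficient class. Thus (\ref{cat1}) gives case (\ref{case1}) of theorem(\ref{thm:psh}). For (\ref{cat2}), the object of arrows of $[\Omega,\Omega]$, over $[\Omega,\Omega]_0\times[\Omega,\Omega]_0$, is the equaliser that expresses naturality. It is the equaliser of two maps from a product indexed by $\Omega_0$ to a product indexed by $\Omega_1$, the factors of each being pullbacks of $\Omega_1\to\Omega_0\times\Omega_0$. So it is in $\ca S$, and we are in case (\ref{case2}) of theorem(\ref{thm:psh}).
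\end{proof}

\begin{example}
Let $\mathbb C$ be a small category, $\ca E=[\op{\mathbb C},\SET]$, and $\Omega=\Sp_{\mathbb C}(\Set)$ as in \cite[4.7]{Web}, so that $\Omega(c)=[\op{(\mathbb C/c)},\Set]$. Then $\ca S$ consists of the maps with small fibres. For $Z,Z'\in\ca S_I$, the fibre of their exponential over $x\in I(c)$ is the set of maps $x^*Z\to x^*Z'$ over the representable $c$, and this is small. Condition (\ref{cat1}) holds with $P$ the presheaf of sieves.

Now let $\mathbb C$ be the category $\mathbb G$ of globes, and $\Omega=\Sigma^k\Sp_{\mathbb G}(\Set)$ as in \cite[4.9]{Web}. Then $\ca S$ consists of the maps with small fibres which are bijective in dimensions less than $k$. This class is closed under equalisers, and the description just given shows that it is closed under exponentials. Condition (\ref{cat1}) holds with $P$ the presheaf of those sieves which contain all cells of dimension less than $k$.

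We recover the cocompleteness of presheaves in \cite[7.4 and 7.5]{Web}, now for $\PSh A$ with $A$ arbitrary.
\end{example}

\begin{example}
Let $\ca E$ be any elementary topos, with subobject classifier $P$. Let $u$ be a map whose pullbacks include $P\to1$, and are closed under subobjects and exponentials in each slice. The internal full subcategory on $u$ \cite{Str80} gives a classifying discrete opfibration with $\tau_0=u$, and (\ref{cat1}) applies. The pullbacks of $u$ need not be closed under composition.

Condition (\ref{cat2}) applies to the cosieve classifier \cite[4.3]{Web}, for which $\ca S$ is the class of monomorphisms. It also applies to the internal category of modest sets in the category of assemblies. That completeness implies cocompleteness in this last case is known \cite{Hyl88, Ghi20}.
\end{example}

\begin{example}
Let $\ca T$ be a small elementary topos. Since $\ca T$ has pullbacks, the representable presheaves on the categories $\ca T/c$ form a full subobject $\Omega$ of $\Sp_{\ca T}(\Set)$. By \cite[4.4]{Web} we obtain a classifying discrete opfibration over $\Omega$. The class $\ca S$ consists of the maps whose pullbacks to representables are representable. The yoneda embedding preserves finite limits, and exponentials in slices, so the closure conditions of proposition(\ref{prop:cat}) hold.

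Let $P$ be the subobject classifier of $\ca T$, and $Z'\to Z$ a monomorphism in $\ca S_I$. Its pullback along any $x:c\to Z$ is a monomorphism of $\ca T$, and so has a classifying map $c\to P$. These maps are natural in $x$, and give a map $Z\to P$ as required in (\ref{cat1}). So every elementary topos, whatever infinite colimits it may lack, determines a 2-topos with cocomplete presheaves.
\end{example}

\begin{example}
In $\CAT$ the hypothesis of a cogenerator is automatic. Suppose that $1$ is small and $\Omega$ has equalisers. If some classified set has at least two elements, then with any of its points it is a weak subobject classifier, for $\ca G=\{1\}$. Otherwise $\Omega$ is a preorder, which is chaotic unless the empty set is classified, and in either case $[\Omega,\Omega]$ is admissible. So all presheaves are cocomplete. This applies to the sets of cardinality less than $\lambda$, for any strong limit cardinal $\lambda$, regular or not.
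\end{example}

We now show that neither the equalisers nor the cogenerator can be dropped from theorem(\ref{thm:psh}).

\begin{example}
In $\CAT$, let $\Omega$ be the full subcategory of $\Set$ on the sets which are empty, singletons or infinite. It is closed under binary products and exponentials, so $1$ and the discrete category on two objects are small. The codensity monad of $\N:1\to\Omega$ is $x\mapsto\N^{\N^x}$. The components of its unit are injective, so by lemma(\ref{lem:reg}) in $\Set$ the unit is the equaliser of $T\eta$ and $\eta T$. Thus $\N$ is a regular cogenerator.

However $1$ has no coproduct with itself in $\Omega$. Such a coproduct would be a set $k$ with two points, restriction to which is a bijection $\N^k\to\N\times\N$. Surjectivity forces the points to be distinct, so that $k$ is infinite, and then injectivity fails.
\end{example}

\begin{example}\label{ex:chain}
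Let $H$ be the chain $\omega+\op{\omega_1}$, consisting of the natural numbers followed by the countable ordinals in reverse order. It has a top and a bottom element $0$, and so is a Heyting algebra. It has countable meets, because a countable subset of $\omega_1$ has a supremum. But the subset $\omega$ has no join.

Let $\ca E=[\op H,\SET]$, and let $\Omega$ be the full subobject of the cosieve classifier given by the principal sieves. Thus $\Omega(h)={\downarrow}h$, with restriction given by meets. By \cite[4.4]{Web} this determines a 2-topos, in which $\ca S$ consists of the monomorphisms whose associated sieves are all principal. This class is closed under composition, and it is closed under exponentials because $H$ has implications. By proposition(\ref{prop:cat}), $1$ is small and $\Omega$ has equalisers. Indeed $\Omega$ has all finite limits and finite colimits, since the restrictions preserve finite meets and joins.

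Let $C(h)$ be the discrete category on $\N$ for $h>0$, and let $C(0)$ be the chaotic category on $\N$, the restrictions being the identity on objects. The sieve associated to a pair of objects of $C(h)$ is ${\downarrow}h$ or ${\downarrow}0$, so $C$ is admissible. Since $\Omega(0)$ is terminal, $\PSh C(h)$ is the poset of sequences in ${\downarrow}h$. The sieve associated to two sequences $(a_n)$ and $(b_n)$ is generated by
\[ h\wedge\bigwedge_{n}(a_n\Rightarrow b_n). \]
So $\PSh C$ is admissible and $C$ is small.

Let $f:C\to\Omega$ be given by the sequence $0,1,2,\ldots$ in $H$, and let $i:1\to\PSh C$ be the terminal weight. By lemma(\ref{lem:colim}), a colimit of $f$ weighted by $i$ would be a left extension of $f$ along $C\to1$. This would be a join of $\omega$ in $\K(1,\Omega)=H$. So $\Omega$ is not cocomplete, and the cogenerator cannot be omitted, or even replaced by finite colimits.
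\end{example}

\section{Products in $\Omega$}\label{sec:cc}

Weber proves that $\Omega$ is cartesian closed under three hypotheses: $1$ is small, $\Omega$ is cocomplete, and $\tau\times\tau$ is an attribute \cite[8.6]{Web}. In our setting the last two follow from the first.

\begin{theorem}
Suppose that $1$ is small, and that $\Omega$ has equalisers and a regular cogenerator. Then $\tau\times\tau$ is an attribute and $\Omega$ is cartesian closed.
\end{theorem}
\begin{proof}
Apply theorem(\ref{thm:main})(\ref{main2}) with $X=W=\Omega$ and $C=1$. Take $i$ to be $\Omega\iso\PSh1$, and $f:1\to[\Omega,\Omega]$ to be the transpose of the identity. By corollary(\ref{cor:rigid}) we may take $q$ to be $\tau$. After transposing, we obtain a left extension $k$ of the projection $\pi_1:\Omega\times\Omega_\bullet\to\Omega$ along $1\times\tau$.

Write $E$ for the discrete opfibration $\tau\times\tau$. For $x:\Omega\times\Omega\to\Omega$, 2-cells $\pi_1\Rightarrow x(1\times\tau)$ correspond, naturally in $x$, to maps $E\to E_x$ over $\Omega\times\Omega$. So there is a map $\iota:E\to E_k$ through which every map from $E$ to a classified discrete opfibration factors uniquely.

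Now $E$ is the product in $\Mod(1,\Omega\times\Omega)$ of the two pullbacks of $\tau$ along the projections, and these are classified. Factoring the two product projections through $\iota$ gives $\rho:E_k\to E$ with $\rho\iota=1$. Then $\iota\rho\iota=\iota$, so $\iota\rho=1$ by uniqueness. Thus $E$ is classified, and is an attribute by corollary(\ref{cor:rigid}). Finally $\Omega\iso[1,\Omega]$ is cocomplete by theorem(\ref{thm:main})(\ref{main3}), and so \cite[8.6]{Web} applies.
\end{proof}

\end{document}
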